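# The quantum Frobenius sequence for all symmetrizable Kac–Moody algebras and all roots of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lentner constructed the Frobenius exact sequence for the positive part of Lusztig's quantum group in finite type, over ℂ, at every root of unity. We construct it for every symmetrizable Kac–Moody algebra, at every root of unity, over the cyclotomic integers, and we split it as a sequence of algebras. This removes the hypotheses on the Cartan datum and on the order from Lusztig's quantum Frobenius theorems. In characteristic zero we determine the minimal generators of the kernel and decide when it is finitely generated. We also prove that the higher Serre relations present Lusztig's integral form.

## 1. Introduction

### Notation

We follow [Lu]. Let $(I,\cdot)$ be a Cartan datum with Kac–Moody algebra $\mathfrak g$. Put $d_i=(i\cdot i)/2$, $a_{ij}=(i\cdot j)/d_i$, $A=\mathbb Z[v^{\pm1}]$ and $v_i=v^{d_i}$.

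Let $\mathbf f_A$ be Lusztig's integral form of the positive part, generated by the divided powers $\theta_i^{(n)}$. It is $A$-free, with the graded ranks of $U(\mathfrak n)$ [Lu, 14.4, 33.1]. For a commutative $A$-algebra $R$ put $\mathbf f_R=R\otimes_A\mathbf f_A$. This is a Hopf algebra in $\mathbb Z[I]$-graded $R$-modules, with braiding $x\otimes y\mapsto v^{|x|\cdot|y|}y\otimes x$ and coproduct
$$r(\theta_i^{(n)})=\sum_{a+b=n}v_i^{ab}\,\theta_i^{(a)}\otimes\theta_i^{(b)}.$$
A subscript $+$ denotes an augmentation ideal.

For $\ell\ge1$ put $\ell_i=\ell/\gcd(\ell,d_i)$. Then $i\circ j=\ell_i\ell_j\,(i\cdot j)$ is again a Cartan datum, with Cartan matrix $a^*_{ij}=\ell_ja_{ij}/\ell_i$ [Lu, 2.2.4]. Objects attached to it carry a star. We write $e_i^{(n)}$ for the generators of $\mathbf f^*_R$ and give $e_i$ the degree $\ell_i\,i$.

The image of $v$ in $R$ is called $\zeta$. Our only assumption on it will be $\Phi_\ell(\zeta^2)=0$, where $\Phi_\ell$ is the cyclotomic polynomial. Every complex root of unity satisfies this with $\ell=\operatorname{ord}(\zeta^2)$. (In [Le1, Le2] the letter $\ell$ denotes $\operatorname{ord}\zeta$.)

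### Previous results

Lusztig [Lu, Ch. 35] constructed the Frobenius map $\mathrm{Fr}:\mathbf f_R\to\mathbf f_R^*$, a splitting, and a tensor decomposition of $\mathbf f_R$, under two hypotheses:

* **(a)** $\ell_j\ge 1-a_{ji}$ whenever $j\ne i$ and $\ell_i\ge2$;
* **(b)** the Dynkin diagram has no odd cycles.

He expressed the hope that no restriction is needed [Lu, 35.5.2]. The best later results that I know are the following.

* McGerty [M1] constructed $\mathrm{Fr}$ for every Cartan datum when all $\ell_i=\ell$. His method does not cover the divisible case, where some $\ell_i\neq\ell$.
* Kaneda removed the restrictions on $\mathrm{Fr}$ in finite type. The splitting, and McGerty's extension of it to the modified quantum group, are known if (b) holds or $\ell$ is odd. See [M2, §3] for both statements.
* Lentner [Le1] proved the exact sequence of positive parts in finite type over ℂ for all $\ell$, and identified the kernel case by case. In [Le2] he studied candidate kernels in affine type, without constructing $\mathrm{Fr}$.
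* Negron [Ne] gave a tensor-categorical version for the whole quantum group, in finite type and at arbitrary order. There are analogues for Nichols algebras with finite root systems [AAR, AV].
* Integral forms and quantum Frobenius in twisted affine types are the subject of [JJ]. I make no priority claim for the existence of $\mathrm{Fr}$ in those types.

### Results

**Theorem A.** *Let $(I,\cdot)$ and $\ell\geq1$ be arbitrary, and suppose $\Phi_\ell(\zeta^2)=0$ in $R$.*

1. *There are algebra homomorphisms $\mathrm{Fr}:\mathbf f_R\to\mathbf f_R^*$ and $\sigma:\mathbf f^*_R\to\mathbf f_R$ with*
$$\mathrm{Fr}(\theta_i^{(n)})=\begin{cases}e_i^{(n/\ell_i)}&\ell_i\mid n,\\0&\ell_i\nmid n,\end{cases}\qquad \sigma(e_i^{(n)})=\theta_i^{(n\ell_i)}.$$
2. *$\mathrm{Fr}$ is a Hopf morphism. Its left and right coinvariants coincide and form a Hopf subalgebra $\mathfrak k$. Multiplication gives bijections $\mathfrak k\otimes\sigma(\mathbf f_R^*)\to\mathbf f_R\leftarrow\sigma(\mathbf f_R^*)\otimes\mathfrak k$, and $\ker\mathrm{Fr}=\mathfrak k_+\mathbf f_R=\mathbf f_R\mathfrak k_+$. Thus*
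$$\mathfrak k\hookrightarrow\mathbf f_R\twoheadrightarrow\mathbf f_R^*$$
*is an exact sequence of braided Hopf algebras. The graded pieces of $\mathfrak k$ are projective, and*
$$\sum_\nu\operatorname{rk}(\mathfrak k_\nu)\,z^\nu=\prod_{\beta\in\Delta_+^*}(1-z^\beta)^{\operatorname{mult}^*\beta}\prod_{\alpha\in\Delta_+}(1-z^\alpha)^{-\operatorname{mult}\alpha}.$$
3. *For every root datum, with weight lattice $X$, the maps extend to algebra homomorphisms $\dot{\mathbf U}_R\rightleftarrows\dot{\mathbf U}^*_R$ with $\mathrm{Fr}\circ\sigma=\mathrm{id}$. The kernel of the extended $\mathrm{Fr}$ is generated by the $1_\lambda$ with $\lambda\notin X^*$ and the $x^\pm1_\lambda$ with $x\in\mathfrak k_+$.*
4. *If $R$ is a field of characteristic zero, twisting the product of $\mathbf f_R^*$ by a $\pm1$-valued bicharacter gives $U(\mathfrak n^*)$.*

To describe $\mathfrak k$, put for $i\neq j$
$$c_{ij}=-a^*_{ij},\qquad \mu_{ij}=\lfloor -a_{ji}/\ell_j\rfloor .$$
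Call a vertex $i$ with $\ell_i\ge2$ *tame of length $0$* if all $\mu_{ij}$ vanish. Call it *tame of length $p\ge1$* if the diagram on $I\setminus\{i\}$ has a connected component $j_1-\cdots-j_p$ of type $A_p$ such that

* $\mu_{ij_1}=c_{ij_1}=1$, and $\mu_{ij}=0$ for all $j\ne j_1$;
* none of $j_2,\dots,j_p$ is adjacent to $i$.

**Theorem B.** *In Theorem A, let $R$ be a field of characteristic zero, and put $U=U(\mathfrak n^*)$.*

1. *The space $\mathfrak k_+/\mathfrak k_+^2$ of minimal generators is $\bigoplus_{\ell_i\ge2}Q_i$, where*
$$Q_i=U\Big/\Big(Ue_i+\sum_{j\ne i}Ue_j^{\mu_{ij}+1}+\sum_{j\ne i}Ue_i^{c_{ij}}e_j\Big)$$
*and the class of $1$ has degree $i$.*
2. *If $i$ is tame of length $p$, then $Q_i$ has a basis with degrees $i+\ell_{j_1}j_1+\dots+\ell_{j_s}j_s$ for $0\le s\le p$. If $i$ is not tame, then $\dim Q_i=\infty$.*

*Hence $\mathfrak k$ is finitely generated if and only if every $i$ with $\ell_i\ge2$ is tame. It is generated by the $\theta_i$ with $\ell_i\ge2$ if and only if (a) holds.*

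For $i\ne j$, $m\geq0$ and $n\ge1$, put $N=-a_{ij}n$ and
$$S_{ij}^{m,n}=\sum_{s=0}^m(-1)^sv_i^{s(N-m+1)}\,\theta_i^{(s)}\theta_j^{(n)}\theta_i^{(m-s)}.$$
Lusztig showed that these elements vanish in $\mathbf f_A$ for $m>N$ [Lu, 7.1.5]. Theorem B rests on a converse.

**Theorem C.** *For every commutative $A$-algebra $R$, the algebra $\mathbf f_R$ is presented by the generators $\theta_i^{(n)}$ and the relations*
$$\theta_i^{(0)}=1,\qquad\theta_i^{(a)}\theta_i^{(b)}={a+b\brack a}_i\theta_i^{(a+b)},\tag{1}$$
$$S_{ij}^{m,n}=0\qquad(m>-a_{ij}n).\tag{2}$$

**What is new.** Theorem A extends the exact sequence of [Le1] from finite type over ℂ to all symmetrizable types over all these rings. Beyond the cases listed above, $\mathrm{Fr}$ is new in the divisible case when (a) or (b) fails, and $\sigma$ is new for diagrams with odd cycles at even $\ell$. Theorem B is new in indefinite type when (a) fails, and it treats finite and affine types uniformly. I have not found Theorem C in the literature. We do not determine the relations of $\mathfrak k$, and we treat the whole quantum group only in its modified form.

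## 2. Integrability forces the relations of $\mathbf f_R$

Fix a weight lattice $X$ in which the simple roots $\alpha_i$ are linearly independent and fundamental weights exist. Write $\lambda_i$ for the value of the $i$-th coroot on $\lambda$, and call it the $i$-weight.

For dominant $\lambda$, let $V(\lambda)=\mathbf f_{\mathbb Q(v)}/\sum_i\mathbf f_{\mathbb Q(v)}\theta_i^{\lambda_i+1}$ be the simple integrable module, with highest weight vector $\eta$. Put $V_A(\lambda)=\mathbf f_A\eta$ and $V_R(\lambda)=R\otimes_A V_A(\lambda)$. By construction,
$$(\mathbf f_R)_\nu\to V_R(\lambda)_{\lambda-\nu}\text{ is bijective if }\nu=\textstyle\sum\nu_i\,i\text{ and all }\lambda_i\ge\nu_i.\tag{3}$$

Let $\mathbf D_R$ be the algebra defined by the relations (1) alone. The words in the $\theta_i^{(n)}$, $n\geq1$, with distinct adjacent indices form a basis. So $\mathbf D_A$ is a lattice in the free $\mathbb Q(v)$-algebra on the $\theta_i$. Put $J_R=\ker(\mathbf D_R\to\mathbf f_R)$. By right exactness, $J_R$ is spanned by the image of $J_A$.

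A *premodule* over $R$ is an $X$-graded $R$-module with operators $E_i^{(n)},F_i^{(n)}$ of degrees $\pm n\alpha_i$. We require that each of the two families satisfies (1), that $E_i^{(a)}$ commutes with $F_j^{(b)}$ for $i\neq j$, and that on vectors of weight $\lambda$
$$E_i^{(a)}F_i^{(b)}=\sum_{t\ge0}{a-b+\lambda_i\brack t}_iF_i^{(b-t)}E_i^{(a-t)}.\tag{4}$$
Negative divided powers are zero. No Serre relations are imposed. We let $\mathbf D_R$ act through the $F_i^{(n)}$.

A premodule is *integrable* if each vector is killed by $E_i^{(n)}$ and $F_i^{(n)}$ for $n\gg0$. The modules $V_R(\lambda)$ are examples [Lu, 3.4.2, 3.5.6].

**Lemma 1.** *Consider an integrable premodule for a single index $i$, which we omit. If $y$ has $i$-weight $-p\le0$ and $E^{(a)}y=0$ for all $a\ge p$, then $y=0$.*

*Proof.* Put
$$Y(z)=\sum_sF^{(s)}E^{(s)}y\,z^s,\qquad Z(z)=\sum_sE^{(s)}F^{(s)}y\,z^s.$$
Both are polynomials, and $\deg Y<p$. By (4), $Z=\big(\sum_t{-p\brack t}z^t\big)Y$. By the $q$-Vandermonde identity, the series in brackets is the inverse of the monic polynomial $\Pi=\sum_t{p\brack t}z^t$ of degree $p$. So $Y=\Pi Z$, which forces $Z=0$. Thus $y=Z(0)=0$. ∎

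We use two results of Kashiwara [Ka], valid in all symmetrizable types. Let $B(\lambda)$ be the crystal of $V(\lambda)$, with highest element $b_\lambda$. Let $\{G(b)\}$ be the lower global basis, which is an $A$-basis of $V_A(\lambda)$.

For a sequence $\mathbf i=(i_1,\dots,i_k)$, let $\mathbf D_{\mathbf i}$ be the $A$-span of all $\theta_{i_1}^{(n_1)}\cdots\theta_{i_k}^{(n_k)}$. Let $B_{\mathbf i}$ be the finite set of nonzero elements $\tilde f_{i_1}^{n_1}\cdots\tilde f_{i_k}^{n_k}b_\lambda$.

**(K1)** [Ka, §3.2, Prop. 3.3.5] The set $G(B_{\mathbf i})$ is a basis of $\mathbb Q(v)\mathbf D_{\mathbf i}\eta$. An $i$-string meets $B_{\mathbf i}$ in the empty set, in its top element only, or in the whole string.

Kashiwara states this for reduced sequences. The general case follows, because the Demazure module and crystal of $w$ are stable under $F_i$ and $\tilde f_i$ when $s_iw<w$.

**(K2)** [Ka, §3.1] Fix $i$. Let $W^p$ be the $\mathbb Q(v)$-span of the $G(b)$ whose $i$-string has at least $p+1$ elements. It is the sum of the simple $U_{v_i}(\mathfrak{sl}_2)$-submodules of dimension at least $p+1$. For a string $b_0,\dots,b_p$ with top $b_0$, and $0\leq n\leq p$,
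$$F_i^{(n)}G(b_0)\equiv G(b_n),\qquad E_i^{(n)}G(b_p)\equiv G(b_{p-n})\pmod{W^{p+1}}.$$

The induction below follows the idea of Joseph's functors [Jo]. Ryom-Hansen [RH] used (K1) and (K2) in a related way to prove quantum Kempf vanishing.

**Theorem 2.** *Let $M$ be an integrable premodule over $R$. Let $u\in M$ have dominant weight $\lambda$ and be killed by all $E_i^{(n)}$ with $n>0$. Then $J_Ru=0$.*

*Proof.* Restricting scalars, we may assume $R=A$. Put $\hat u=(u,\eta)\in M\oplus V_A(\lambda)$, and let $\pi$ be the second projection. We prove by induction on the length of $\mathbf i$ that
$$\pi\text{ maps }\mathbf D_{\mathbf i}\hat u\text{ bijectively onto }\bigoplus_{b\in B_{\mathbf i}}A\,G(b).\tag{5}$$
This suffices. Indeed, any $x\in J_A$ lies in some $\mathbf D_{\mathbf i}$ and satisfies $\pi(x\hat u)=0$, so $x\hat u=0$.

For the empty sequence (5) is clear. Assume it for $\mathbf i$, and let $\mathbf i'=(i,\mathbf i)$. Write $E,F$ for $E_i,F_i$.

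The module $L=\mathbf D_{\mathbf i}\hat u$ is stable under the $E^{(a)}$, by the commutation relations. It has a basis $g(b)$, $b\in B_{\mathbf i}$, with $\pi g(b)=G(b)$. Put
$$L^p=L\cap\pi^{-1}(W^p),\qquad P^p=\sum_nF^{(n)}L^p.$$
Then $L^p$ is spanned by the $g(b)$ whose string has at least $p+1$ elements. By (4), $P^p$ is stable under all $E^{(a)}$ and $F^{(a)}$. Also $P^0=\mathbf D_{\mathbf i'}\hat u$, and $P^p=0$ for large $p$.

Let $b_0,\dots,b_p$ be an $i$-string meeting $B_{\mathbf i}$, so that $b_0\in B_{\mathbf i}$. We compute in the integrable rank one premodule $P^p/P^{p+1}$. For $a>0$, (K2) gives $E^{(a)}g(b_0)\in L^{p+1}$. Hence
$$E^{(a)}F^{(n)}g(b_0)={a-n+p\brack a}_iF^{(n-a)}g(b_0).\tag{6}$$
For $n>p$, the vector $F^{(n)}g(b_0)$ has $i$-weight $-(2n-p)$, and $2n-p>n$. It therefore vanishes, by (6) and Lemma 1.

Suppose the whole string lies in $B_{\mathbf i}$. Put $y=g(b_p)-F^{(p)}g(b_0)$, of $i$-weight $-p$. By (K2) and (6),
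$$E^{(a)}y=g(b_{p-a})-F^{(p-a)}g(b_0)\qquad(0\le a\le p),$$
and $E^{(a)}y=0$ for $a\ge p$. Lemma 1 gives $y=0$. Hence $g(b_n)=F^{(n)}g(b_0)$ for $0\le n\le p$.

By (K1) and descending induction on $p$, the module $P^0$ is thus spanned by the vectors $F^{(n)}g(b_0)$. Here $b_0,\dots,b_p$ runs over the strings meeting $B_{\mathbf i}$, and $0\le n\le p$. The union of these strings is $B_{\mathbf i'}$.

The images $F^{(n)}G(b_0)$ lie in $V_A(\lambda)$, hence in $\bigoplus_{b\in B_{\mathbf i'}}A\,G(b)$ by (K1). By (K2) their transition matrix to the $G(b_n)$ is unitriangular. So $\pi$ takes a spanning family of $P^0$ to a basis, which proves (5) for $\mathbf i'$. ∎

## 3. Proof of Theorem C

It suffices to take $R=A$. Let $J'\subseteq J_A$ be the ideal generated by the elements in (2). For $i\neq j$, let $T^{m,n}\subset\mathbf D_A$ be the span of the $\theta_i^{(s)}\theta_j^{(n)}\theta_i^{(m-s)}$, $0\le s\le m$.

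**Step 1: $J_A\cap T^{m,n}\subseteq J'$.** For $n=0$ the intersection is zero. Let $n\ge1$ and $N=-a_{ij}n$. By triangularity, the elements
$$S_{ij}^{k,n}\theta_i^{(m-k)}\qquad(0\le k\le m)\tag{7}$$
form an $A$-basis of $T^{m,n}$. Those with $k>N$ lie in $J'$. We show that the others are linearly independent in $\mathbf f_A$.

First, $S_{ij}^{k,n}\ne0$ in $\mathbf f_A$ for $k\le N$. Indeed, take $\lambda_i=0$ and $\lambda_j=n$. Then $S_{ij}^{k,n}\eta$ is a unit multiple of $F_i^{(k)}F_j^{(n)}\eta$. This is nonzero, because $F_j^{(n)}\eta\ne0$ is killed by $E_i$ and has $i$-weight $N$.

Next, use the skew derivation $r_i$ of [Lu, 1.2.13], defined by $r_i(\theta_k)=\delta_{ik}$ and $r_i(xy)=v^{|y|\cdot i}r_i(x)y+xr_i(y)$. We have
$$r_i(\theta_i^{(s)}\theta_j^{(n)}\theta_i^{(t)})=v_i^{s-1-N+2t}\theta_i^{(s-1)}\theta_j^{(n)}\theta_i^{(t)}+v_i^{t-1}\theta_i^{(s)}\theta_j^{(n)}\theta_i^{(t-1)}.$$
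So the terms of $r_i(S_{ij}^{k,n})$ cancel in pairs, and $r_i(S_{ij}^{k,n}\theta_i^{(t)})=v_i^{t-1}S_{ij}^{k,n}\theta_i^{(t-1)}$.

Given a nontrivial relation among the elements (7) with $k\le N$, take the least $k$ that occurs and apply $r_i^{m-k}$. This gives $S_{ij}^{k,n}=0$, a contradiction.

**Step 2: a premodule.** Fix a dominant $\lambda$. On the free algebra $\mathbf D_{\mathbb Q(v)}$, give degree $\nu$ the weight $\lambda-\nu$ and let $F_i$ be left multiplication by $\theta_i$. Define $E_i$ by $E_i1=0$ and
$$E_i(\theta_jy)=\theta_jE_iy+\delta_{ij}[\kappa_i]_i\,y\qquad(y\text{ of weight }\kappa).$$
The usual rank one computation gives (4). Hence the lattice $\mathbf D_A$ is stable and is a premodule.

We claim that $J'$ is a subpremodule. Let $S$ be one of the elements in (2), and let $y$ have weight $\kappa$. The commutation relations give
$$E_k^{(a)}(Sy)=\sum_tx_t\,E_k^{(a-t)}y,$$
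where each $x_t$ lies in some $T^{m',n'}$ and depends on $y$ only through $\kappa$. The same computation in $\dot{\mathbf U}$ over $\mathbb Q(v)$ gives $0=\sum_tx_t^-E_k^{(a-t)}1_\kappa$. Since $\dot{\mathbf U}1_\kappa\cong\mathbf f\otimes\mathbf f$ [Lu, 23.2.1], each $x_t$ lies in $J_A$, and so in $J'$ by Step 1. Commuting $E_k^{(a)}$ past an arbitrary left factor of $S$ now proves the claim.

The left ideal $L_\lambda=\sum_i\sum_{b>\lambda_i}\mathbf D_A\theta_i^{(b)}$ is also a subpremodule. Indeed,
$$E_i^{(a)}\theta_i^{(b)}={a-b+\lambda_i\brack a}_i\theta_i^{(b-a)},$$
and the coefficient vanishes if $b-a\le\lambda_i<b$. Put $M=\mathbf D_A/(J'+L_\lambda)$.

**Step 3: $M$ is integrable.** For the $E_i^{(n)}$ this follows from the grading.

Suppose $F_i^{(t)}y=0$ for all $t\ge t_0$, and let $j\ne i$. Modulo $J'$, the element $\theta_i^{(m)}\theta_j^{(n)}$ is a combination of the elements (7) with $k\le N$. Hence $F_i^{(m)}F_j^{(n)}y=0$ for $m\ge N+t_0$. Also $F_i^{(m)}F_i^{(n)}y=0$ for $m\ge t_0$. Starting from $y=1$, induction on word length proves integrability.

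Theorem 2 now gives $J_A\subseteq J'+L_\lambda$. In any fixed degree $L_\lambda$ vanishes for large $\lambda$, so $J_A=J'$. ∎

## 4. Proof of Theorem A

We omit the subscript $R$. The quantum Lucas formula [Lu, 34.1.2] gives, for $a\in\mathbb Z$ and $t\ge0$,
$${\ell_ia\brack t}_i=\begin{cases}{a\brack t/\ell_i}_i^*&\ell_i\mid t,\\0&\ell_i\nmid t.\end{cases}\tag{8}$$
The starred coefficient is evaluated at $\zeta^{d_i\ell_i^2}$. The formula holds in every $R$ under consideration, because $A/(\Phi_\ell(v^2))$ embeds in a product of copies of ℂ.

The starred weight lattice is $X^*=\{\lambda\in X:\ell_i\mid\lambda_i\text{ for all }i\}$. Its simple roots are $\ell_i\alpha_i$ and its coroots are $\lambda\mapsto\lambda_i/\ell_i$.

**Part (1).** By (8), the stated formulas respect the relations (1). For $\mathrm{Fr}$, note that both sides of (1) go to zero if $\ell_i\nmid a+b$. So we have homomorphisms $\mathrm{Fr}:\mathbf D\to\mathbf D^*$ and $\sigma:\mathbf D^*\to\mathbf D$. We must show that $\mathrm{Fr}(J)\subseteq J^*$ and $\sigma(J^*)\subseteq J$.

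Let $\lambda\in X^*$ be dominant. On $V_R^*(\lambda)$, let $E_i^{(n)}$ and $F_i^{(n)}$ act as the starred divided powers of exponent $n/\ell_i$ if $\ell_i\mid n$, and as zero otherwise. We check (4) on a weight $\kappa\in X^*$.

* If $a\not\equiv b\pmod{\ell_i}$, every term on both sides vanishes.
* If $a\equiv b$, then $\ell_i\mid a-b+\kappa_i$, so by (8) only the terms with $\ell_i\mid t$ survive. If $\ell_i\nmid a$, both sides vanish. If $\ell_i\mid a$, we obtain the starred relation (4).

Thus $V_R^*(\lambda)$ is an integrable premodule for $(I,\cdot)$. By Theorem 2, $\mathrm{Fr}(J)$ kills its highest weight vector. Letting $\lambda$ grow and using (3) gives $\mathrm{Fr}(J)\subseteq J^*$.

For $\sigma$ we use the contraction $\bigoplus_{\kappa\in X^*}V_R(\lambda)_\kappa$, as in [Li, M2]. By (8), the operators $E_i^{(n\ell_i)},F_i^{(n\ell_i)}$ make it an integrable premodule for $(I,\circ)$. Theorem 2 for that datum gives $\sigma(J^*)\eta=0$. By (3), $\sigma(J^*)\subseteq J$.

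Clearly $\mathrm{Fr}\circ\sigma=\mathrm{id}$.

**Part (2).** Tensor products of algebras carry the braided product. The identity $(\mathrm{Fr}\otimes\mathrm{Fr})r=r^*\mathrm{Fr}$ holds on generators, so $\mathrm{Fr}$ is a Hopf morphism. Put $\rho=(\mathrm{id}\otimes\mathrm{Fr})r$ and $\rho'=(\mathrm{Fr}\otimes\mathrm{id})r$.

Since $\ell$ divides $\ell_j(i\cdot j)$, we have $\zeta^{2|x|\cdot|y|}=1$ for homogeneous $x\in\mathbf f$ and $y\in\mathbf f^*$. Therefore the braiding $c:\mathbf f\otimes\mathbf f^*\to\mathbf f^*\otimes\mathbf f$ is an algebra isomorphism. The algebra maps $c\rho$ and $\rho'$ agree on generators, so they are equal. Consequently
$$\mathfrak k:=\{x:\rho(x)=x\otimes1\}=\{x:\rho'(x)=1\otimes x\}.$$
This is a graded subalgebra.

A check on generators also gives $\rho\sigma=(\sigma\otimes\mathrm{id})r^*$ and $\rho'\sigma=(\mathrm{id}\otimes\sigma)r^*$. So $\mathbf f$ is both a right and a left Hopf module over $\mathbf f^*$, with the actions given by $\sigma$.

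We apply the fundamental theorem of Hopf modules in braided categories with split idempotents [BD]. For a right Hopf module $M$ over $H$, it says that the coinvariants form a direct summand and that the action $M^{\mathrm{co}H}\otimes H\to M$ is an isomorphism. The same holds on the left. This gives the two bijections. Projectivity and the rank formula follow.

On $\mathfrak k$ the map $\mathrm{Fr}$ equals the counit. The two bijections therefore give $\ker\mathrm{Fr}=\mathfrak k_+\mathbf f=\mathbf f\mathfrak k_+$.

By coassociativity and flatness of $\mathbf f$, the two descriptions of $\mathfrak k$ give $r(\mathfrak k)\subseteq(\mathbf f\otimes\mathfrak k)\cap(\mathfrak k\otimes\mathbf f)$. This intersection is $\mathfrak k\otimes\mathfrak k$, since $\mathfrak k$ is a direct summand. So $\mathfrak k$ is a connected graded subbialgebra, hence a Hopf subalgebra.

**Part (3).** By [Lu, 31.1.3], $\dot{\mathbf U}_R$ is generated by the $x^\pm1_\lambda$ with $x\in\mathbf f$. Its relations are those of $\mathbf f$, those of the weight idempotents, the commutation relations of a premodule, and their mirror images under $E\leftrightarrow F$, $\lambda\mapsto-\lambda$.

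For $\lambda\in X^*$ put $\mathrm{Fr}(x^\pm1_\lambda)=\mathrm{Fr}(x)^\pm1_\lambda$ and $\sigma(y^\pm1_\lambda)=\sigma(y)^\pm1_\lambda$. For $\lambda\notin X^*$ put $\mathrm{Fr}(x^\pm1_\lambda)=0$. The computations with (8) in Part (1) show that the relations are respected. The kernel is read off from Part (2) and the triangular decomposition $\dot{\mathbf U}_R1_\lambda\cong\mathbf f\otimes\mathbf f$.

**Part (4).** Put $\epsilon_i=\zeta^{d_i\ell_i^2}=\pm1$ and $\chi_{ij}=\zeta^{i\circ j}=\epsilon_i^{a^*_{ij}}$, so that $\chi_{ij}=\chi_{ji}$. We have $e_i^{(n)}=\epsilon_i^{\binom n2}e_i^n/n!$. Hence $\mathbf D^*$ is free on the $e_i$, and the starred element $S_{ij}^{m,n}$ is a nonzero multiple of
$$\sum_s(-1)^s\binom ms\chi_{ij}^{sn}\,e_i^se_j^ne_i^{m-s}.$$

Order $I$. Let $\tau$ be the bicharacter with $\tau(|e_i|,|e_j|)=\chi_{ij}$ for $i<j$ and $\tau(|e_i|,|e_j|)=1$ otherwise. For the product $x*y=\tau(|x|,|y|)xy$, the displayed element is $\pm(\operatorname{ad}e_i)^m(e_j^n)$.

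By the Leibniz rule, these elements with $m>c_{ij}n$ generate the same ideal as the ordinary Serre elements. Theorem C and the Gabber–Kac theorem [Kac, 9.11] now identify $(\mathbf f^*,*)$ with $U(\mathfrak n^*)$. ∎

## 5. Proof of Theorem B(1)

Let $R$ be a field of characteristic zero, and put $\mathfrak a=\ker\mathrm{Fr}$. The twist $\tau$ changes monomials only by signs and preserves graded left ideals. So $Q_i$ is also the quotient of $\mathbf f^*$ by the left ideal with the same monomial generators. Write $u_i\in Q_i$ for the class of $1$.

Under $\mathbf f\cong\mathfrak k\otimes\mathbf f^*$ we have
$$\mathfrak a=\mathfrak k_+\otimes\mathbf f^*,\qquad \mathfrak a\mathbf f_+=\mathfrak k_+\mathbf f_+=\mathfrak k_+^2\otimes\mathbf f^*+\mathfrak k_+\otimes\mathbf f^*_+.$$
Hence $\mathfrak k_+/\mathfrak k_+^2\cong\mathfrak a/\mathfrak a\mathbf f_+$. The right side is a left module over $\mathbf f/\mathfrak a=\mathbf f^*$.

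**Generators.** Let $\mathfrak b\subseteq\mathfrak a$ be the ideal generated by the $\theta_i$ with $\ell_i\ge2$. If $\ell_i\nmid n$, then
$$\theta_i^{(n)}=[n]_i^{-1}\theta_i\theta_i^{(n-1)}\in\mathfrak b.\tag{9}$$
So $\sigma$ maps $\mathbf f^*$ onto $\mathbf f/\mathfrak b$, and $\mathrm{Fr}\circ\sigma=\mathrm{id}$ gives $\mathfrak b=\mathfrak a$. Thus the classes $\bar\theta_i$ with $\ell_i\geq2$ generate the module $\mathfrak a/\mathfrak a\mathbf f_+$.

**Relations.** Let $\ell_i\geq 2$ and $j\neq i$.

* We have $\theta_i^{(\ell_i)}\theta_i=\theta_i\theta_i^{(\ell_i)}\in\mathfrak a\mathbf f_+$. Hence $e_i\bar\theta_i=0$.
* Take $m=\ell_j(\mu_{ij}+1)>-a_{ji}$. All terms of $S_{ji}^{m,1}$ other than $\theta_j^{(m)}\theta_i$ lie in $\mathfrak a\mathbf f_+$. Hence $e_j^{\mu_{ij}+1}\bar\theta_i=0$.
* Take $m=\ell_ic_{ij}+1=1-a_{ij}\ell_j$. A term $\theta_i^{(s)}\theta_j^{(\ell_j)}\theta_i^{(m-s)}$ of $S_{ij}^{m,\ell_j}$ lies in $\mathfrak a\mathbf f_+$ if $\ell_i\nmid s$. If $\ell_i\mid s$, then $m-s\equiv1\pmod{\ell_i}$, and by (9) the term lies in $\mathfrak a\mathbf f_+$ when $m-s>1$. The remaining term gives $e_i^{c_{ij}}e_j\bar\theta_i=0$.

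We obtain a surjection $\bigoplus_iQ_i\to\mathfrak a/\mathfrak a\mathbf f_+$ with $u_i\mapsto\bar\theta_i$.

**There are no further relations.** We construct an analogue of a Fox derivative. Let $\varepsilon$ be the counit. Define $\partial_i:\mathbf D\to Q_i$ by
$$\partial_i(xy)=\mathrm{Fr}(x)\,\partial_i(y)+\partial_i(x)\,\varepsilon(y),\qquad\partial_i(\theta_k^{(n)})=\delta_{ki}\delta_{n1}u_i.$$
This respects (1) because $e_iu_i=0$. By Theorem C, $\partial_i$ descends to $\mathbf f$ provided it kills the elements in (2). Only monomials with last factor $\theta_i^{(1)}$ contribute, and there are two kinds.

The first kind is $\theta_j^{(m)}\theta_i$ with $m>-a_{ji}$. Its image is zero, or is $e_j^{(m/\ell_j)}u_i$ with $m/\ell_j>\mu_{ij}$, which also vanishes.

The second kind is $\theta_i^{(m-1)}\theta_j^{(n)}\theta_i$ with $m-1\ge-a_{ij}n$. Its image is zero, or is a multiple of $e_i^ae_j^bu_i$ with $b\ge1$ and $a\ge c_{ij}b$. Compute in $U(\mathfrak n^*)$. Since $e_iu_i=0$,
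$$e_i^ae_j^bu_i=(\operatorname{ad}e_i)^a(e_j^b)\,u_i.$$
By the Leibniz rule and the Serre relation, this is zero for $a>c_{ij}b$. For $a=c_{ij}b$ it is a multiple of $x^bu_i$, where $x=(\operatorname{ad}e_i)^{c_{ij}}e_j$. But $xu_i=e_i^{c_{ij}}e_ju_i=0$.

So $\partial=(\partial_i)_i$ is defined on $\mathbf f$. Its restriction to $\mathfrak a$ is left $\mathbf f$-linear, kills $\mathfrak a\mathbf f_+$, and sends $\theta_i$ to $u_i$. It is therefore inverse to the surjection above. ∎

## 6. Proof of Theorem B(2)

Fix $i$ with $\ell_i\ge2$ and put $I'=I\setminus\{i\}$. Abbreviate $\mu_j=\mu_{ij}$, $c_j=c_{ij}$ and $b_j=c_{ji}$. Then
$$\mu_j=\lfloor b_j/\ell_i\rfloor\le b_j/2.\tag{10}$$
In particular, $c_j=0$ implies $b_j=\mu_j=0$.

Let $U'\subset U$ be generated by the $e_j$ with $j\in I'$. Put $V=U'/\sum_jU'e_j^{\mu_j+1}$, with generator $u$. By [Kac, 10.4], $V$ is the simple integrable module of highest weight $(\mu_j)$ for the matrix $(a^*_{jk})_{j,k\in I'}$, with the $e_j$ as lowering operators. So $\mathfrak{sl}_2$-theory gives:

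(★) If $0\ne x\in V$ has $k$-weight $n\ge0$, then $e_k^nx\ne0$.

Grade $V$ by $\gamma=\sum\gamma_jj\in\mathbb N[I']$, where $\gamma_j$ counts the letters $e_j$. Put $h(\gamma)=\sum\gamma_jc_j$. The first letter applied to $u$ in a nonzero monomial has $\mu_j\ge1$. Hence
$$V_\gamma\ne0,\ \gamma\ne0\quad\Longrightarrow\quad h(\gamma)\ge1.\tag{11}$$

The following three steps prove the assertion.

**Step 1: if $V_\gamma\ne0$ for some $\gamma$ with $h(\gamma)\ge2$, then $\dim Q_i=\infty$.**

Choose such a $\gamma$ minimal in the componentwise order. Let $\varphi\ne0$ be a functional on $V$ supported on $V_\gamma$. Let $U'$ act on $V[t]$ coefficientwise, and define
$$e_i(xt^n)=\varphi(x)\,u\,t^{n+1}.$$
Then $e_iu=0$ and $e_i^2=0$. We verify the Serre relations between $i$ and each $k\in I'$.

Suppose $c_k=0$. Then $e_ku=0$, and $V_{\gamma-k}=0$ by minimality. So $e_ke_i=0=e_ie_k$.

Suppose $c_k\geq1$. We first check $(\operatorname{ad}e_i)^{c_k+1}e_k=0$. If $c_k\ge2$, every monomial contains $e_i^2$. If $c_k=1$, then $\gamma\ne k$, so $\varphi(e_ku)=0$ and the remaining monomial $e_ie_ke_i$ vanishes too.

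For the other relation, we show that $e_k^ae_ie_k^s=0$ whenever $a+s=b_k+1$. Otherwise $a\le\mu_k$ and $\varphi\circ e_k^s\ne0$. By (10),
$$s\ge b_k+1-\mu_k\ge\max(2,\mu_k+1).$$
Moreover $V_{\gamma-k}$ and $V_{\gamma-sk}$ are nonzero. Minimality gives $h(\gamma-k)\le1$, so
$$0\le h(\gamma-sk)\le1-(s-1)c_k.$$
This forces $s=2$ and $h(\gamma-2k)=0$. By (11), $\gamma=2k$, so $\mu_k\ge2$. But then $s\ge3$, a contradiction.

Thus $V[t]$ is a $U$-module. It is generated by $u$, since $V=U'u$ and $\varphi\ne0$. The vector $u$ is killed by $e_i$ and by each $e_k^{\mu_k+1}$. It is also killed by each $e_i^{c_k}e_k$, by the cases $c_k=0$, $c_k=1$ and $c_k\ge2$ above. So $Q_i$ maps onto $V[t]$.

**Step 2: if $h(\gamma)\le1$ whenever $V_\gamma\ne0$, then $i$ is tame.**

We may assume $\mu_{j_1}\ge1$ for some $j_1$. If $\sum_j\mu_j\ge2$, then (★) gives a nonzero vector $e_je_{j_1}u$ with $\mu_j\ge1$, which has $h\ge2$. So $\mu_{j_1}=1$ and all other $\mu_j$ vanish. Since $e_{j_1}u\ne0$, also $c_{j_1}=1$.

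Suppose we have built a subdiagram $j_1-\cdots-j_s$ of type $A_s$, in which $j_1,\dots,j_{s-1}$ have no further neighbours in $I'$. By (★), $x_s=e_{j_s}\cdots e_{j_1}u\ne0$. Hence $c_{j_2}=\dots=c_{j_s}=0$. The weight of $x_s$ is $0$ at $j_1,\dots,j_{s-1}$, is $-1$ at $j_s$, and is $-a^*_{kj_s}$ at every other $k\in I'$.

Consider the neighbours of $j_s$ in $I'$ outside the chain. Put

* $y=e_{k'}e_kx_s$ if there are two such neighbours $k\ne k'$;
* $y=e_kx_s$ if some such $k$ has $a^*_{j_sk}\le-2$;
* $y=e_k^2x_s$ if some such $k$ has $a^*_{kj_s}\le-2$.

In each case $y\ne0$ by (★). Its weight is at least $1$ at $j_s$ and is $0$ at $j_1,\dots,j_{s-1}$. Applying (★) repeatedly gives $e_{j_1}\cdots e_{j_s}y\ne0$. This vector involves $e_{j_1}$ twice, so it has $h\ge2$, which is impossible.

Hence $j_s$ has at most one further neighbour, joined to it by a single edge. If there is one, we extend the chain. The process ends with a connected component of type $A_p$. Since $a^*_{jk}a^*_{kj}=a_{jk}a_{kj}$, it has type $A_p$ in the original diagram as well. So $i$ is tame.

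**Step 3: the tame case.** Here $V$ is the vector representation of $\mathfrak{sl}_{p+1}$, with basis $x_s=e_{j_s}\cdots e_{j_1}u$ for $0\le s\le p$. Letting $e_i$ act by zero makes $V$ a quotient of $Q_i$.

Conversely, $U'u_i\subseteq Q_i$ is a quotient of $V$. It is killed by $e_i$, because $e_iu_i=e_ie_{j_1}u_i=0$ and $e_i$ commutes with $e_{j_2},\dots,e_{j_p}$. So $Q_i=U'u_i\cong V$.

This proves (2). A connected graded algebra is finitely generated exactly when its space of minimal generators is finite-dimensional. Condition (a) says exactly that every $i$ with $\ell_i\ge2$ is tame of length $0$. The last assertions of Theorem B follow. ∎

## 7. Consequences

**Corollary 3.** *Let $R$ be a field of characteristic zero, let the diagram be connected, and normalize $\min d_i=1$.*

1. *If the Cartan matrix is symmetric and $\ell\ge2$, then $\mathfrak k$ is finitely generated if and only if $|a_{ij}|<\ell$ for all $i\neq j$.*
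2. *In affine type, $\mathfrak k$ fails to be finitely generated exactly when $\ell=2$ and the type is one of*
$$A_1^{(1)},\quad C_2^{(1)},\quad B_n^{(1)}\ (n\ge3),\quad D_{n+1}^{(2)}\ (n\ge2),\quad A_{2n}^{(2)}\ (n\ge1).$$

*Proof.* In (1), $\mu_{ij}\ge1$ implies $c_{ij}=|a_{ij}|\ge\ell\geq2$. So a tame vertex has length $0$.

In (2), the pairs with $\ell_i\ge2$ and $\mu_{ij}\ne0$ are the following, and $\mu_{ij}=1$ for each of them:

* type $A_1^{(1)}$ with $\ell=2$, where $c_{ij}=2$;
* $d_j/d_i=m\in\{2,3,4\}$ with $\ell_j=1$, where $c_{ij}=m/\ell_i$;
* $(d_i/d_j,\ell_j)=(3,2)$ or $(4,3)$, where $c_{ij}=1$.

Inspection of the affine diagrams shows that tameness fails only at $\ell=2$, in three ways. In $A_1^{(1)}$ and $A_2^{(2)}$ we have $c_{ij}=2$. In $C_2^{(1)}$ two indices $j$ have $\mu_{ij}=1$. In the remaining listed types, the component of $j$ in $I\setminus\{i\}$ is not a chain of type $A$ starting at $j$. ∎

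With $C_2^{(1)}$ read as $B_2^{(1)}$, these are the cases called "deaffinized" in [Le2].

In finite type over ℂ, $\mathfrak k$ is the kernel $u_q^{\mathcal L}(\mathfrak g)^+$ of [Le1]. Indeed, that Hopf subalgebra is generated by root vectors whose degrees lie outside the Weyl-invariant lattice $\sum\mathbb Z\ell_i\alpha_i$. So $\mathrm{Fr}$ kills its augmentation ideal, and it lies in $\mathfrak k$. Both have dimension $\prod_{\alpha>0}\ell_\alpha$, where $\ell_\alpha=\operatorname{ord}(\zeta^{\alpha\cdot\alpha})$. Theorem B reproduces the degrees of the generators in Lentner's table. For example, his exotic generator of degree $2\alpha_1+\alpha_2$ in $G_2$ at $\zeta=\pm\sqrt{-1}$ appears because the long vertex is tame of length $1$.

Finally, Theorem A lets the classical argument for Steinberg's tensor product theorem run without restrictions. Let $X$ be as in §2, and let $L(\lambda)$ denote the simple module of highest weight $\lambda$.

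**Corollary 4.** *Let $R$ be any field with $\Phi_\ell(\zeta^2)=0$. If $0\le\lambda_i<\ell_i$ for all $i$, and $\kappa\in X^*$, then*
$$L(\lambda+\kappa)\cong L(\lambda)\otimes\mathrm{Fr}^*L^*(\kappa).$$

*Proof.* Let $\eta,\eta'$ be the highest weight vectors of the two factors. As $L(\lambda)$ is a quotient of $V_R(\lambda)$, it has no weight $\lambda-n\ell_i\alpha_i$ with $n\ge1$. So $\sigma(\mathbf f^*_+)^-\eta=0$, and Theorem A(2) gives $L(\lambda)=\mathfrak k^-\eta$.

The vectors of $L(\lambda)$ killed by $(\mathfrak k_+)^+$ are those killed by $(\ker\mathrm{Fr})^+$, so they form an $\mathbf f^+$-submodule. Suppose it is larger than $R\eta$, and take in it a vector $y\neq0$ of maximal weight below $\lambda$. By simplicity, some $E_i^{(n)}y$ with $n>0$ is a nonzero multiple of $\eta$. Then $\ell_i\mid n$, which is impossible. So this submodule is $R\eta$.

We have $r(\mathfrak k)\subseteq\mathfrak k\otimes\mathfrak k$, and $(\mathfrak k_+)^\pm$ kills the second factor. By the coproduct formulas [Lu, 3.1.5], for homogeneous $x\in\mathfrak k$ and a weight vector $z$, the element $x^\pm$ acts on $L(\lambda)\otimes z$ as a nonzero multiple of $x^\pm\otimes1$. On $\eta\otimes z$, the operators $E_i^{(n\ell_i)}$ and $F_i^{(n\ell_i)}$ act through the second factor, up to nonzero scalars.

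Hence $\eta\otimes\eta'$ generates the tensor product and spans its space of singular vectors. So the tensor product is simple. ∎
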